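\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Mb}[1]{\overline{M}_{#1}}
\newcommand{\Db}[1]{\overline{D}_{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmquote}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Homology and Chow groups of genus zero Hassett spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ceyhan's theorem presents the integral homology and the Chow groups of the
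moduli space $\Mb{\cA}$ of weighted stable rational curves by strata and
four-point relations. We give a short proof, for all weights at once, within
classical intersection theory. Its one essential step compares a closed
stratum with a projective space through the graph of a birational map.
We use neither the theorems of Keel and Kontsevich--Manin nor higher Chow
groups.
\end{abstract}

\section{Introduction}

The space $M_{0,n}$ of smooth pointed rational curves has many modular
compactifications. Hassett \cite{has} constructed one, $\Mb{\cA}$, for each
choice $\cA$ of weights on the marked points. When all weights are $1$ it is
$\Mb{0,n}$. In that case Keel \cite{ke} computed the Chow ring by a sequence of
blow-ups, and Kontsevich and Manin \cite{km1,km2} extracted from his
presentation all linear relations between the strata. The analogous results for
heavy and light points are due to Losev and Manin \cite{lm,man}.

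Ceyhan \cite{cey} treated arbitrary weights. His theorem says that the strata
generate $H_*(\Mb{\cA};\Z)$, that the four-point relations account for all
linear dependences among them, and that the Chow groups have the same
presentation. His proof is an induction on $n$ through two nested spectral
sequences attached to a forgetful map.

This note gives a new proof of the whole theorem. The four-point relations are
the divisors of cross-ratios on the strata, so the only difficulty is to see
that there are no others. We show that a rational equivalence between
$d$-dimensional strata can be pushed off every stratum of dimension at least
$d+2$. Such a stratum is the complement of some hyperplanes in a projective
space. For that compactification the assertion is evident, because any two of
the hyperplanes share a $d$-plane. A single identity of correspondences then
carries it to every other smooth projective compactification
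(Proposition~\ref{prop_key}).

The closest earlier argument, and the shortest one we know, is that of Bae and
Schmitt \cite{bs}. They reprove the Kontsevich--Manin theorem over $\Q$ by
computing the first higher Chow groups of the strata, and they observe that the
Chow groups of the boundary of $\Mb{0,n}$ inject in codimension at least two.
Newman \cite{new} uses higher Chow groups over $\Z$ to present the Chow rings of
a class of spaces containing all $\Mb{\cA}$, and notes that the method of
\cite{bs} should give the additive presentation as well. We keep their plan of
working one stratum at a time. What we remove is its deep ingredient, Bloch's
localization theorem \cite{bl}, together with the computation of higher Chow
groups of arrangement complements. In their place we use the smoothness of the
closed strata. Other approaches to $\Mb{0,n}$ rest on mixed Hodge theory
\cite{get,pet}, tropical compactifications \cite{sch} or Rost--Schmid complexes
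\cite{hen}. None of these is needed here, and there is no induction on $n$, no
forgetful or reduction morphism and no spectral sequence.

Two devices are borrowed. Composing the graph of a birational map with its
transpose is the standard proof that $A_0$ is a birational invariant
\cite[Example 16.1.11]{ful}; we run it while keeping track of supports. The
passage from Chow groups to homology is the diagonal argument of Ellingsrud and
Str{\o}mme \cite{es}. The principle that Chow groups of a boundary yield
invariants of the open part is developed in far greater generality by Gillet and
Soul\'e \cite{gs}, whose results we do not use.

Varieties are irreducible and defined over $\C$, dimensions are complex, and all
Chow and homology groups have integer coefficients.

\medskip\noindent
{\bf Plan of this paper:} Sections~\ref{sec_moduli} and~\ref{sec_strata} recall
the space $\Mb{\cA}$ and its strata. Section~\ref{sec_chow} contains the
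comparison with projective space. In Section~\ref{sec_main} we identify the
relations with divisors of cross-ratios and prove the theorem.

\section{Weighted rational curves and their moduli}
\label{sec_moduli}

This section fixes the terminology and records Hassett's existence theorem.

A \emph{weight datum} is a tuple $\cA=(m_1,\dots,m_n)$ of rational numbers in
$(0,1]$ with sum greater than $2$. Consider a connected nodal projective curve
of arithmetic genus zero with smooth points $s_1,\dots,s_n$, not necessarily
distinct. Its \emph{special points} are the nodes and the $s_i$. Give each node
the weight $1$, and each smooth special point $p$ the weight $\sum_{s_i=p}m_i$.
The curve is \emph{$\cA$-stable} if every special point has weight at most $1$
and the special points on every component have total weight greater than $2$.
Each component then has at least three special points, and the pointed curve has
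no nontrivial automorphisms.

\begin{thmquote}[Hassett, {\cite[Theorem 2.1]{has}}]
The $\cA$-stable curves have a fine moduli space $\Mb{\cA}$. It is a smooth
projective variety containing $M_{0,n}$ as a dense open subset.
\end{thmquote}

\section{The strata of $\Mb{\cA}$}
\label{sec_strata}

Here we describe the strata, their closures and the boundary divisors of these
closures. The material is standard; see also \cite[\S3]{new}.

\subsection{Open and closed strata}

The \emph{$\cA$-tree} $\gamma$ of an $\cA$-stable curve records its dual tree,
the component on which each $s_i$ lies, and which of the $s_i$ coincide. The
curves with $\cA$-tree $\gamma$ form the \emph{stratum} $D_\gamma$. We write
$\Db{\gamma}$ for its closure and $Q_\gamma=\Db{\gamma}\setminus D_\gamma$.
For a vertex $v$, let $S_v$ be the set of special points on the corresponding
component. Their weights form a weight datum $\cA_v$.

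\begin{lem}
\label{lem_strata}
\begin{enumerate}
\item There is an isomorphism $\prod_v\Mb{\cA_v}\cong\Db{\gamma}$ taking products
of strata to strata and $\prod_vM_{0,|S_v|}$ to $D_\gamma$. In particular
$\Db{\gamma}$ is smooth and projective, and $Q_\gamma$ is a union of strata of
smaller dimension.
\item $D_\gamma$ is the complement of finitely many hyperplanes in an affine
space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A point of weight $1$ coincides with no other marked point. Hence gluing
along the edges of $\gamma$, and repeating sections as $\gamma$ prescribes,
defines a proper morphism $\prod_v\Mb{\cA_v}\to\Mb{\cA}$. A node of a stable
curve is determined by the partition it induces on $\{1,\dots,n\}$, and the
nodal locus of a family is unramified over the base. So an isomorphism of two
glued families matches the gluing sections and comes from isomorphisms of the
pieces. Our morphism is therefore a proper monomorphism, that is, a closed
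embedding. The tree of a glued curve determines, and is determined by, the trees
of its pieces, which gives the remaining claims.

(2) On each component put three special points at $0,1,\infty$, and let $x_{v,i}$
be the positions of the others. Then $D_\gamma$ is the locus where none of
\begin{equation}
\label{eq_forms}
x_{v,i},\qquad 1-x_{v,i},\qquad x_{v,i}-x_{v,j}\quad(i\ne j)
\end{equation}
vanishes.
\end{proof}

\subsection{Boundary divisors}
\label{sec_div}

By Lemma~\ref{lem_strata}, the codimension of a stratum is the number of nodes
plus the drop in the number of distinct marked points. So the boundary of
$\Mb{\cA_v}$ has two kinds of divisors, each described by a subset
$I\subset S_v$:
\begin{itemize}
\item[(a)] a node separates $I$ from $S_v\setminus I$, where both sets have
weight greater than $1$;
\item[(b)] the points of $I$ coincide, where $|I|=2$ and $I$ has weight at
most $1$.
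\end{itemize}
In both cases $I$ and $S_v\setminus I$ have at least two elements. We write
$E_{v,I}\subset\Db{\gamma}$ for the product of this divisor with the other
factors. In case (a), $I$ and its complement give the same divisor. The
$E_{v,I}$ are closed strata, and they are all the prime divisors of $\Db{\gamma}$
contained in $Q_\gamma$.

\begin{exa}
Let $\cA=(1,\varepsilon,\dots,\varepsilon)$ with
$\frac1{n-1}<\varepsilon\le\frac1{n-2}$. Only kind (b) occurs,
$\Mb{\cA}=\PP^{n-3}$, and the closed strata are the flats of the braid
arrangement. Thus the boundary need not have normal crossings, and we never
assume that it does.
\end{exa}

\section{Chow groups of the closed strata}
\label{sec_chow}

In this section we compare the cycles on a closed stratum with the cycles on its
boundary. Nothing here is specific to moduli of curves.

\subsection{Generators}

For $Z$ closed in $Y$ there is the excision sequence
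\cite[Proposition 1.8]{ful}
\begin{equation}
\label{eq_exc}
A_*(Z)\longrightarrow A_*(Y)\longrightarrow A_*(Y\setminus Z)\longrightarrow0 .
\end{equation}

\begin{lem}
\label{lem_gen}
Let a projective scheme $Y$ be partitioned into finitely many locally closed
strata, each isomorphic to an open subset of an affine space. Suppose that the
boundary of each stratum is a union of strata. Then the closures of the strata
generate $A_*(Y)$.
\end{lem}

\begin{proof}
A stratum $U$ of maximal dimension is open in $Y$. Since $U$ is open in an affine
space, $A_*(U)=\Z\,[U]$ by \cite[\S1.9]{ful}. Apply \eqref{eq_exc} with
$Z=Y\setminus U$, and repeat for $Z$.
\end{proof}

\subsection{Correspondences with supports}

For closed subsets $S,T$ of a smooth variety, the intersection product refines to
a product $A_*(S)\otimes A_*(T)\to A_*(S\cap T)$. This product is associative,
satisfies the projection formula, and commutes with enlarging $S$ and $T$ and
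with pull-back along projections and open embeddings. For subvarieties meeting
transversally it gives the class of the intersection
\cite[\S\S8.1--8.2]{ful}.

Let $X,Y,Z$ be smooth projective varieties, and let $S\subset X\times Y$ and
$T\subset Y\times Z$ be closed. Let $p$ be the projection of $X\times Y\times Z$
to $X\times Z$, and put $T\circ S=p\big((S\times Z)\cap(X\times T)\big)$. For
$a\in A_*(S)$ and $b\in A_*(T)$ the usual formula defines
\[
b\circ a=p_*\big((a\times[Z])\cdot([X]\times b)\big)\in A_*(T\circ S).
\]
This composition commutes with enlarging supports, has the diagonal as its
identity, and is associative \cite[\S16.1]{ful}. (By the projection formula, both
bracketings of $c\circ b\circ a$ are the push-forward of one refined triple
product.) Taking $X$ to be a point gives the action of $b$ on the classes
supported in a closed subset $S\subset Y$.

\subsection{Cycles on the boundary}

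\begin{prop}
\label{prop_key}
Let $Y$ be a smooth projective variety of dimension $k$ and let $Q\subset Y$ be
closed. Suppose that $U=Y\setminus Q$ is isomorphic to $\PP^k\setminus H$, where
$H$ is a nonempty finite union of hyperplanes. Then $A_d(Q)\to A_d(Y)$ is
injective for $d\le k-2$.
\end{prop}

\begin{proof}
First take $(Y,Q)=(\PP^k,H)$. A $d$-dimensional subvariety of $H$ lies in one of
the hyperplanes, where it is equivalent to a multiple of any chosen $d$-plane.
As $d\le k-2$, any two of the hyperplanes share a $d$-plane. So $A_d(H)$ is
generated by a single $d$-plane, and it injects into $A_d(\PP^k)=\Z$.

In general, let $\phi\colon U\to\PP^k\setminus H$ be the isomorphism, let
$G\subset Y\times\PP^k$ be the closure of its graph, and let
$G'\subset\PP^k\times Y$ be the transpose of $G$. The graph is closed both in
$U\times\PP^k$ and in $Y\times(\PP^k\setminus H)$, so the rest of $G$ lies in
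$Q\times H$. Therefore
\[
G\circ Q\subset H,\qquad G'\circ H\subset Q,\qquad
G'\circ G\subset W:=\Delta_Y\cup(Q\times Q).
\]
Inside $U\times\PP^k\times Y$, the varieties $G\times Y$ and $Y\times G'$ meet
transversally along $\{(u,\phi(u),u)\}$. Hence $[G']\circ[G]\in A_k(W)$ restricts
to $[\Delta_U]$ on $W\setminus(Q\times Q)=\Delta_U$. By \eqref{eq_exc}, there is
a class $e\in A_k(Q\times Q)$ with
\[
[G']\circ[G]=[\Delta_Y]+e\qquad\text{in }A_k(W).
\]
Since $W\circ Q=Q$, every $\alpha\in A_d(Q)$ satisfies
\begin{equation}
\label{eq_key}
\alpha=[G']\circ\big([G]\circ\alpha\big)-e\circ\alpha\qquad\text{in }A_d(Q).
\end{equation}

Now suppose that $\alpha$ vanishes in $A_d(Y)$. Then $[G]\circ\alpha\in A_d(H)$
vanishes in $A_d(\PP^k)$, so it is zero by the first paragraph. Next,
$(Q\times Q)\circ Y=Q$, so the action of $e$ factors as
$A_d(Q)\to A_d(Y)\to A_d(Q)$, and $e\circ\alpha=0$. By \eqref{eq_key},
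$\alpha=0$.
\end{proof}

\section{Homology and Chow groups of $\Mb{\cA}$}
\label{sec_main}

We now state the relations and show that they are complete. Let $C_d$ be the free
abelian group on the cycles $[\Db{\gamma}]$ with $\dim D_\gamma=d$. Each such
$D_\gamma$ is a connected oriented manifold of real dimension $2d$, so its top
Borel--Moore homology group $H_{2d}(\Db{\gamma},Q_\gamma)$ is freely generated by
the fundamental class. Thus
\[
C_d=\bigoplus_{\dim D_\gamma=d}H_{2d}(\Db{\gamma},Q_\gamma).
\]

\subsection{Four-point relations}

Let $\dim D_\gamma=d+1$, let $v$ be a vertex of $\gamma$, and let
$f_1,f_2,f_3,f_4\in S_v$ be distinct. Say that $E_{v,I}$ has \emph{type}
$f_1f_2|f_3f_4$ if $I$ meets $\{f_1,f_2,f_3,f_4\}$ in $\{f_1,f_2\}$ or in
$\{f_3,f_4\}$. Put
\begin{equation}
\label{eq_rel}
\cR(\gamma;v,f_1,f_2,f_3,f_4)=
\sum_{f_1f_2|f_3f_4}[E_{v,I}]\;-\sum_{f_1f_3|f_2f_4}[E_{v,I}]\ \in C_d,
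\end{equation}
where each divisor of the indicated type is counted once. Let $\cI_d\subset C_d$
be the subgroup generated by all these elements.

\begin{rem}
These are the relations of \cite[\S5.1]{cey}. The stable case there gives the
divisors of kind (a). The unstable case, in which two of the four points are
merged, arises exactly when their weights add up to at most $1$, and gives the
divisors of kind (b). As in the remark made there, the $f_i$ may be nodes, so
nodes count towards the four special points required at $v$.
\end{rem}

\begin{lem}
\label{lem_units}
Let $\dim D_\gamma=d+1$. The divisors on $\Db{\gamma}$ of the invertible regular
functions on $D_\gamma$ are exactly the integer combinations of the cycles
$\cR(\gamma;v,f_1,f_2,f_3,f_4)$.
\end{lem}

\begin{proof}
Let $z_i$ be the position of $f_i$. The cross-ratio
\[
\lambda=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}
\]
is invertible on $D_\gamma$. By unique factorization, every invertible function
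on $D_\gamma$ is a constant times a Laurent monomial in the functions
\eqref{eq_forms}. Now $x_{v,i}$, $1-x_{v,i}$ and $(x_{v,i}-x_{v,j})/x_{v,i}$ are
cross-ratios, with $z_4=\infty$. So it suffices to prove that $\dv\lambda$ is the
cycle \eqref{eq_rel}. Since $\lambda$ comes from the factor $\Mb{\cA_v}$, we may
work on that factor alone.

Fix a divisor $E=E_{v,I}$. Let $\epsilon_f=1$ for $f\in I$ and $\epsilon_f=0$ for
$f\in S_v\setminus I$. Choose distinct nonzero numbers $u_f$, and put the point
$f$ at $t^{\epsilon_f}u_f\in\PP^1$. For $t$ near $0$ this is a stable family in
case (b), and it becomes one after blowing up $(z,t)=(0,0)$ in case (a). The
resulting arc in $\Mb{\cA_v}$ meets the boundary only at $t=0$, in a point of $E$
lying on no other boundary divisor. Let $\mu\ge1$ be the order in $t$ of a local
equation of $E$, and write $\epsilon_i=\epsilon_{f_i}$. Since
$\ord_t(z_i-z_j)=\epsilon_i\epsilon_j$,
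\[
\mu\cdot\ord_E\lambda=\ord_t\lambda
=(\epsilon_1-\epsilon_4)(\epsilon_2-\epsilon_3).
\]
The right side is $1$ for type $f_1f_2|f_3f_4$, is $-1$ for type
$f_1f_3|f_2f_4$, and is $0$ otherwise. The number $\mu$ does not depend on the
$f_i$, and some choice of them makes the right side $1$. Hence $\mu=1$.
\end{proof}

\subsection{The presentation}

\begin{thm}[Ceyhan]
For every weight datum $\cA$ and every $d$, the fundamental classes of the closed
strata induce an isomorphism
\[
\Big(\bigoplus_{\dim D_\gamma=d}H_{2d}(\Db{\gamma},Q_\gamma)\Big)\Big/\cI_d
\ \cong\ H_{2d}(\Mb{\cA}),
\]
and $H_{2d-1}(\Mb{\cA})=0$.
\end{thm}

\begin{proof}
Write $X=\Mb{\cA}$. The map $C_d\to A_d(X)$ is onto by Lemma~\ref{lem_gen}, and it
kills $\cI_d$ by Lemma~\ref{lem_units}. We show that its kernel is $\cI_d$, and
then that the cycle map $A_*(X)\to H_*(X)$ is bijective.

\medskip\noindent{\bf Step 1.}
Let $\alpha\in C_d$ be rationally equivalent to zero on $X$. Let $X_k$ be the
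union of the strata of dimension at most $k$, which is closed. Take the least
$k\ge d+1$ such that $\alpha$ is rationally equivalent to zero on $X_k$.

Then $\alpha=\sum_i\dv r_i$, where $r_i$ is a rational function on a
$(d+1)$-dimensional subvariety $V_i\subset X_k$. The generic point of $V_i$ lies
either in $X_{k-1}$ or in one $k$-dimensional stratum. Grouping the terms
accordingly gives an equality of cycles
\[
\alpha=\alpha'+\sum_{\dim D_\gamma=k}\alpha_\gamma ,
\]
with $\alpha'$ rationally equivalent to zero on $X_{k-1}$ and $\alpha_\gamma$
rationally equivalent to zero on $\Db{\gamma}$. Apart from $\alpha_\gamma$, every
cycle in this equality has support disjoint from $D_\gamma$. So the same holds
for $\alpha_\gamma$, which is thus a cycle on $Q_\gamma$.

If $k\ge d+2$, Proposition~\ref{prop_key} applies to $(\Db{\gamma},Q_\gamma)$ by
Lemma~\ref{lem_strata}. It shows that each $\alpha_\gamma$ is rationally
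equivalent to zero on $Q_\gamma\subset X_{k-1}$, which contradicts the choice of
$k$. Hence $k=d+1$. Then $\alpha'=0$, and $\alpha_\gamma$ is the divisor of a
rational function on $\Db{\gamma}$. This function has no zeros or poles on the
smooth variety $D_\gamma$, so it is invertible there. By Lemma~\ref{lem_units},
$\alpha\in\cI_d$.

\medskip\noindent{\bf Step 2.}
Lemma~\ref{lem_gen} also applies to $X\times X$, with the strata
$D_\gamma\times D_\tau$. So there are integers $c_{\gamma\tau}$ such that
\[
[\Delta_X]=\sum_{\gamma,\tau}c_{\gamma\tau}\,[\Db{\gamma}\times\Db{\tau}]
\]
in $A_*(X\times X)$, and hence in $H_*(X\times X)$. Letting both sides act as
correspondences, we obtain
\begin{equation}
\label{eq_diag}
x=\sum_{\gamma,\tau}c_{\gamma\tau}\,\deg\big(x\cdot[\Db{\gamma}]\big)\,[\Db{\tau}]
\end{equation}
for every $x\in A_*(X)$, and likewise for every $x\in H_*(X)$. Here $\deg$ is the
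degree of the zero-dimensional part.

In homology, \eqref{eq_diag} shows that the strata generate $H_*(X)$. So the
cycle map is onto and the odd homology vanishes. The cycle map preserves
intersection numbers \cite[Corollary 19.2]{ful}. Hence, if $x\in A_*(X)$ is
homologous to zero, all the degrees in \eqref{eq_diag} vanish and $x=0$.
\end{proof}

\begin{cor}
For every weight datum $\cA$ and every $d$,
\[
A_d(\Mb{\cA})\ \cong\
\Big(\bigoplus_{\dim D_\gamma=d}\Z\,[\Db{\gamma}]\Big)\Big/\cI_d .
\]
This group is free, and the cycle map identifies it with $H_{2d}(\Mb{\cA})$.
\end{cor}

\begin{proof}
The two isomorphisms are Steps 1 and 2. The group is finitely generated, and
\eqref{eq_diag} shows that it has no torsion.
\end{proof}

\end{document}
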